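\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}

\title{Injective $\FI^m$-modules over an arbitrary ring}
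\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all injective $\FI^m$-modules, finitely generated or not, over an arbitrary ring. Each indecomposable one is the tensor product of an indecomposable injective module over the ring with $m$ explicitly constructed $\FI$-modules defined over $\Q$ or $\Z_{(p)}$. This extends Zeng's classification of the finitely generated injective $\FI^m$-modules over a field of characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Modules over the category $\FI$ of finite sets and injections were introduced in \cite{CEF} to explain representation stability. Many of their applications, such as those to congruence subgroups and configuration spaces in \cite{CEFN}, require integral or modular coefficients. Their injective objects, however, are best understood over a field of characteristic $0$. In that case Sam and Snowden \cite{SS1} proved that a finitely generated indecomposable injective $\FI$-module is projective or finite dimensional, and Gan and Li \cite{GL} found a second proof.

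For the product category $\FI^m$, studied in \cite{Gadish, LY}, the corresponding result is due to Zeng. Over a field of characteristic $0$, he showed in \cite{Z1} that external tensor products of finitely generated injective $\FI$-modules are injective. He then showed in \cite[Theorem 1.2]{Z2} that every finitely generated indecomposable injective $\FI^m$-module is such a product.

In characteristic $p$ even the constant $\FI$-module fails to be injective \cite[Section 3]{GL}. Work in this setting has focused on the generic category, the Serre quotient by torsion modules. Djament and Vespa \cite{DV} identified the layers of its polynomial filtration, Nagpal \cite{N2} classified its simple objects, and Patzt and Wiltshire-Gordon \cite{PW} described its integral version by means of flat $\FI^{\mathrm{op}}$-modules. Recently Ganapathy \cite{Ga} gave axioms under which a generic category over a field is a union of subcategories of bounded degree, each having enough injectives of finite length. For $m=1$ and field coefficients, the classification of simple objects already parametrizes the indecomposable injectives abstractly, as injective hulls.

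In this paper we construct these hulls degree by degree over $\Z_{(p)}$ and determine the degrees of their generators. We then use them to remove all the hypotheses from Zeng's theorem. The coefficient ring need not be a field, commutative or Noetherian, and the module need not be finitely generated or indecomposable.

\subsection{Main results}

We first fix some notation. Let $R$ be a ring with unit and let $m\geqslant 1$. An \emph{$\FI^m$-module over $R$} is a functor from $\FI^m$ to left $R$-modules. Injectivity always refers to the category of all such functors. Unadorned tensor products are over $\Z$, and the external tensor product is given by $(V\boxtimes V')(T,T')=V(T)\otimes V'(T')$. We put $[n]=\{1,\dots,n\}$ and $\Sy_n=\Aut([n])$, and write $V(n)$ for $V([n])$. The $\FI$-module induced from an $\Sy_n$-module $W$ is denoted by $M(W)$.

The letter $p$ denotes a prime or $0$. We put $\Z_{(0)}=\F_0=\Q$ and regard every partition as $0$-regular. A \emph{lattice} is a finitely generated free $\Z_{(p)}$-module. An \emph{$\Sy_n$-lattice} or \emph{$\FI$-lattice} is a representation of $\Sy_n$ or $\FI$ on lattices, and a bar denotes reduction modulo $p$. The simple $\F_p\Sy_\ell$-modules $D^\lambda$ are indexed by the $p$-regular partitions $\lambda$ of $\ell$. Let $P_\lambda$ be the projective $\Sy_\ell$-lattice whose reduction is the injective hull of $D^\lambda$. Rational Specht modules are denoted by $S^\nu$.

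Our first result provides the building blocks.

\begin{theorem}\label{thm:lattices}
Let $\lambda$ be a $p$-regular partition of $\ell$. The $\FI$-lattices $J^-_\lambda$ and $J^+_\lambda$ of Definition \ref{def:J} both take the value $P_\lambda$ on $[\ell]$, and they have the following properties.
\begin{enumerate}
\item Their reductions are indecomposable injective $\FI$-modules over $\F_p$.
\item $J^-_\lambda$ vanishes in degrees greater than $\ell$. Each $J^+_\lambda(n)$ is a projective $\Sy_n$-lattice, and $J^+_\lambda$ has an exhaustive ascending filtration with factors $M(W_n)$, $n\geqslant\ell$, where $W_n$ is an $\Sy_n$-lattice and $W_\ell=P_\lambda$. If $p=0$, then $J^+_\lambda=M(S^\lambda)$.
\item Suppose $p>0$. Then $W_n\neq 0$ if and only if $n\in\{\ell,\ell+p,\ell+2p,\dots\}$. If $S^\nu$ occurs in $\Q\otimes W_n$, then $\nu$ and $\lambda$ have the same $p$-core.
\end{enumerate}
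\end{theorem}

The lattice $J^-_\lambda$ is coinduced from $P_\lambda$. To obtain $J^+_\lambda$, one starts from $M(P_\lambda)$ and, for $n=\ell+1,\ell+2,\dots$ in turn, enlarges the value on $[n]$ to a projective lattice in a minimal way. Each value is thus found by a finite computation with symmetric groups.

For an abelian group $E$, let $E[p]$ be the kernel of multiplication by $p$; in particular $E[0]=E$. We say that an injective $R$-module $E$ has \emph{type $p>0$} if $E[p]$ is essential in $E$, and \emph{type $0$} if $E$ is torsion free as an abelian group. An indecomposable injective has exactly one type. A \emph{label} is a tuple
\[
x=\bigl(p;(\varepsilon_1,\lambda^1),\dots,(\varepsilon_m,\lambda^m)\bigr),
\]
where each $\varepsilon_i\in\{+,-\}$ is a sign and each $\lambda^i$ is a $p$-regular partition, possibly empty. We set $p(x)=p$ and
\[
J_x=J^{\varepsilon_1}_{\lambda^1}\boxtimes\dots\boxtimes J^{\varepsilon_m}_{\lambda^m}.
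\]
These modules do not depend on $R$. Our second result is the classification.

\begin{theorem}\label{thm:main}
Let $R$ be any ring.
\begin{enumerate}
\item If $x$ is a label and $E$ is an injective $R$-module of type $p(x)$, then $E\otimes J_x$ is an injective $\FI^m$-module over $R$.
\item Every injective $\FI^m$-module over $R$ is the injective hull of a module
\[
\bigoplus_x E_x\otimes J_x,
\]
where $x$ runs over all labels and $E_x$ is an injective $R$-module of type $p(x)$, possibly zero. The modules $E_x$ are unique up to isomorphism.
\item The indecomposable injective $\FI^m$-modules over $R$ are precisely the modules $E\otimes J_x$ with $E$ indecomposable injective of type $p(x)$. Such a module determines $x$ and the isomorphism class of $E$.
\item All the direct sums in \textup{(2)} are themselves injective if and only if $R$ is left Noetherian.
\end{enumerate}
\end{theorem}

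\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Over any field $k$, the indecomposable injective $\FI^m$-modules are precisely the external tensor products over $k$ of $m$ indecomposable injective $\FI$-modules.
\item Over any ring, an indecomposable injective $E\otimes J_x$ is finitely generated if and only if $E$ is finitely generated and either $p(x)=0$ or all signs of $x$ are negative.
\end{enumerate}
\end{corollary}

For a field of characteristic $0$ this recovers \cite[Theorem 1.2]{Z2}, which is not used in our proofs. The categories $\FI^m\times G$ of \cite{Z2} are covered by taking $R$ to be a group ring. We do not give a closed formula for the characters of the $J^\pm_\lambda$. Such a formula would include the characters of the $P_\lambda$, and hence the decomposition numbers of the symmetric groups.

\section{Preliminaries}

This section collects the facts we need about $\FI$-modules, injective hulls and symmetric groups. When $p$ is fixed, we abbreviate $\Lambda=\Z_{(p)}$ and $\F=\F_p$. Tensor products and homomorphisms of $\Lambda$-modules are the same over $\Z$ as over $\Lambda$, and likewise for $\F$.

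\subsection{Induced modules and shifts}

For an $\Sy_n$-module $W$ and a finite set $T$, we have
\[
M(W)(T)=\Z\FI([n],T)\otimes_{\Z\Sy_n}W .
\]
This is a direct sum of \emph{components} indexed by the $n$-element subsets $A\subseteq T$. The component at $A$ is $a\otimes W$, for any injection $a$ with image $A$. The functor $M$ is exact and is left adjoint to $V\mapsto V(n)$. Hence it preserves projectives, and over any coefficient ring $k$,
\begin{equation}\label{eq:shapiro}
\Ext^i(M(W),V)\cong\Ext^i_{k\Sy_n}(W,V(n)).
\end{equation}

An element of an $\FI$-module is \emph{torsion} if some injection kills it. The modules $M(W)$ are torsion free. The shift functor $(\Sigma V)(T)=V(T\sqcup\{*\})$ is exact, and there is a natural map $\eta_V\colon V\to\Sigma V$. The kernel of the natural map $V\to\Sigma^aV$ is torsion. If $V$ is finitely generated in degrees $\leqslant d$, then the cokernel of this map is finitely generated in degrees $\leqslant d-1$. Indeed, the cokernel is right exact in $V$, and for $V=M(k\Sy_n)$ it is a finite sum of modules $M(k\Sy_j)$ with $j<n$.

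We rely on two known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item Over a left Noetherian ring, submodules of finitely generated $\FI^m$-modules are finitely generated.
\item Let $V$ be a finitely generated $\FI$-module over a commutative Noetherian ring. For large $a$, the module $\Sigma^aV$ has a finite filtration with factors of the form $M(W)$.
\end{enumerate}
\end{theorem}

For (1), see \cite[Theorem A]{CEFN} when $m=1$, and \cite[Theorem 1.1.3, Proposition 4.3.5 and Section 7.1]{SS2} in general. Statement (2) is Nagpal's shift theorem \cite[Theorem A]{N1}; see also \cite[Proposition 4.10]{LY}.

\subsection{Essential extensions and types}

Every $\FI^m$-module has an injective hull. Every nonzero submodule of an indecomposable injective is essential. Composites and direct sums of essential extensions are essential, and so is an extension of $\FI^m$-modules which is essential on each object.

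\begin{lemma}\label{lem:projection}
A nonzero submodule $N$ of a direct sum $\bigoplus V_\alpha$ of $\FI^m$-modules has a nonzero submodule which embeds in some $V_\alpha$.
\end{lemma}

\begin{proof}
Among the nonzero elements of all values of $N$, choose $v$ with the fewest nonzero coordinates. If $v_\alpha\neq0$, then the projection to $V_\alpha$ is injective on the submodule generated by $v$.
\end{proof}

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item If a nonzero integer $q$ acts injectively on an injective $R$-module or $\FI^m$-module $I$, then it acts bijectively. In particular, an injective $R$-module of type $p$ is a $\Z_{(p)}$-module.
\item An indecomposable injective $R$-module has exactly one type.
\item The injective hull over $R$ of an $(\F_p\otimes R)$-module has type $p$. So does the injective hull of a direct sum of injectives of type $p$.
\end{enumerate}
\end{lemma}

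\begin{proof}
(1): The submodule $qI\cong I$ is a direct summand. A complement is isomorphic to $I/qI$, so it is killed by $q$ and must vanish. If $E$ has type $p>0$ and $p\nmid q$, then $E[q]\cap E[p]=0$, whence $E[q]=0$.

(2): If $E$ is not of type $0$, then $E[p]\neq0$ for some prime $p$. This submodule is essential, and $p$ is unique by (1).

(3): For $p>0$, the hull has an essential submodule killed by $p$. For $p=0$, its torsion subgroup is a submodule which meets an essential submodule trivially.
\end{proof}

\subsection{Lattices for symmetric groups}

Our references for this subsection are \cite{JK, Serre}. Each $D^\lambda$ satisfies $\End(D^\lambda)=\F$. The injective hull of $D^\lambda$ is also its projective cover, and injective and projective $\F\Sy_n$-modules coincide. For a $\Lambda\Sy_n$-module $B$ and a $\Lambda$-module $C$ there is a natural isomorphism
\begin{equation}\label{eq:frobenius}
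\Hom_{\Lambda\Sy_n}(B,C\otimes\Lambda\Sy_n)\cong\Hom_\Lambda(B,C).
\end{equation}

\begin{definition}
An \emph{envelope} of an $\Sy_n$-lattice $B$ is a homomorphism $B\to P$ to a projective $\Sy_n$-lattice such that $\ov B\to\ov P$ is an injective hull.
\end{definition}

An envelope is injective and its cokernel is a lattice, because its reduction is injective. The following lemma is standard in integral representation theory.

\begin{lemma}\label{lem:envelope}
Every finite dimensional projective $\F\Sy_n$-module is the reduction of a projective $\Sy_n$-lattice, unique up to isomorphism. Every $\Sy_n$-lattice $B$ has an envelope, unique up to isomorphism under $B$.
\end{lemma}

\begin{proof}
We may assume $p>0$. By lifting idempotents, the given module lifts to a projective module $\widehat P$ over $\Z_p\Sy_n$, where $\Z_p$ is the ring of $p$-adic integers. Since $\Q$ is a splitting field for $\Sy_n$, there is an $\Sy_n$-lattice $P_0$ whose completion satisfies $p^a\widehat P_0\subseteq\widehat P\subseteq\widehat P_0$ for some $a$. As $P_0/p^aP_0=\widehat P_0/p^a\widehat P_0$, the lattice $P_0\cap\widehat P$ has completion $\widehat P$. It is projective because $\Z_p$ is faithfully flat over $\Lambda$. Uniqueness follows from Nakayama's lemma.

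Now choose a projective lattice $P$ lifting the injective hull of $\ov B$. By \eqref{eq:frobenius} and passage to summands, every homomorphism $\ov B\to\ov P$ lifts to $B\to P$. Thus an envelope exists. If $B\to P'$ is another one, it extends to $P\to P'$, by \eqref{eq:frobenius} and the fact that $B$ is a $\Lambda$-summand of $P$. The extension is an isomorphism modulo $p$, hence an isomorphism.
\end{proof}

\subsection{The modules $L^\pm_\lambda$}

In this subsection $\FI$-modules are over $\F$. Let $\lambda$ be a $p$-regular partition of $\ell$. Let $L^-_\lambda$ be the simple $\FI$-module with value $D^\lambda$ in degree $\ell$ and zero in other degrees.

Given injections $a,b\colon[\ell]\to T$ with disjoint images, and $w\in D^\lambda$, put
\[
\kappa_{a,b}=\prod_{i=1}^\ell\bigl(1-(a_i\;b_i)\bigr)\in\Z\Aut(T),\qquad
\theta_{a,b}(w)=\kappa_{a,b}(a\otimes w)\in M(D^\lambda)(T).
\]
The component of $\theta_{a,b}(w)$ at $\im a$ is $a\otimes w$, so $\theta_{a,b}$ is injective. For an injection $f\colon T\to T'$ and $\sigma\in\Sy_\ell$ we have
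\begin{equation}\label{eq:theta}
f\cdot\theta_{a,b}(w)=\theta_{fa,fb}(w),\qquad\theta_{a\sigma,b\sigma}(w)=\theta_{a,b}(\sigma w).
\end{equation}
Hence these elements span a submodule $L^+_\lambda\subseteq M(D^\lambda)$, which is nonzero in all degrees $\geqslant2\ell$. In any induced module,
\begin{equation}\label{eq:kill}
\kappa_{a,b}\text{ kills the component at }A\text{ if }A\cap\im b=\emptyset\text{ and }\im a\not\subseteq A,
\end{equation}
because one of the commuting transpositions $(a_i\;b_i)$ then fixes $A$ pointwise.

The $L^+_\lambda$ represent the simple objects of the generic category. The next lemma is a form of the known classification of those objects (compare \cite{DV, N2, Ga}). We include a direct proof.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item A nonzero submodule of $M(D^\lambda)$ contains $L^+_\lambda(T)$ for all sufficiently large $T$.
\item If $L^\varepsilon_\lambda$ and $L^\delta_\mu$ have isomorphic nonzero submodules, then $(\varepsilon,\lambda)=(\delta,\mu)$. For a submodule $U\subseteq L^\varepsilon_\lambda$, every homomorphism $U\to L^\varepsilon_\lambda$ is a scalar multiple of the inclusion.
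\item An $\FI$-module with a nonzero torsion element contains some $L^-_\lambda$. A nonzero torsion free $\FI$-module contains a copy of a nonzero submodule of some $L^+_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $U$ be the submodule, and let $v\in U(T_0)$ have a nonzero component $a\otimes w$. Adjoin new points $b_1,\dots,b_\ell$ to $T_0$. By \eqref{eq:kill}, the operator $\kappa_{a,b}$ sends the image of $v$ to $\theta_{a,b}(w)$. By \eqref{eq:theta}, the elements $w'$ with $\theta_{a,b}(w')\in U$ form an $\Sy_\ell$-submodule of $D^\lambda$, which is therefore all of $D^\lambda$. Applying \eqref{eq:theta} again gives $L^+_\lambda(T)\subseteq U(T)$ for $|T|\geqslant|T_0|+\ell$.

(2): The module $L^-_\lambda$ is simple and torsion with endomorphism ring $\F$, whereas $L^+_\mu$ is torsion free. So it suffices to consider a nonzero homomorphism $\varphi\colon U\to L^+_\mu$ with $U\subseteq L^+_\lambda$, and to show that $\lambda=\mu$ and $\varphi$ is scalar. If $\ker\varphi\neq0$, then $\im\varphi$ is torsion by (1), which is impossible. Thus $\varphi$ is injective. Replacing $\varphi$ by its inverse if necessary, we may assume $|\mu|\leqslant\ell$. Choose $N\geqslant3\ell$ such that $U(T)=L^+_\lambda(T)$ whenever $|T|\geqslant N$, and work in $T=[N]$.

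We claim that the nonzero components of $y=\varphi(\theta_{a,b}(w))$ are indexed by subsets of $\im a\cup\im b$. Let $j\in T$ lie outside this union. The image of $\theta_{a,b}(w)$ in $U(T\sqcup\{*\})$ is fixed by the transposition $(j\;*)$, and hence so is the image of $y$. The latter has no component involving $*$, so it has none involving $j$. This proves the claim.

Take injections $a,b,c\colon[\ell]\to T$ with pairwise disjoint images. By \eqref{eq:kill} we have $\theta_{a,b}(w)=\kappa_{a,b}\theta_{a,c}(w)$, so
\[
\varphi(\theta_{a,b}(w))=\kappa_{a,b}\,\varphi(\theta_{a,c}(w)).
\]
By the claim and \eqref{eq:kill}, only components of $\varphi(\theta_{a,c}(w))$ at sets containing $\im a$ contribute to the right side. As $\varphi$ is injective, this forces $|\mu|=\ell$ and
\[
\varphi(\theta_{a,b}(w))=\theta_{a,b}(\psi(w))
\]
for an injective linear map $\psi\colon D^\lambda\to D^\mu$. By the first identity in \eqref{eq:theta}, this formula holds with the same $\psi$ for all $T,a,b$ with $|T|\geqslant N$. By the second, $\psi$ is equivariant. Hence $\lambda=\mu$ and $\psi$ is a scalar. Thus $\varphi$ equals this scalar in large degrees, and therefore in all degrees, since its target is torsion free.

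(3): If $V$ has a nonzero torsion element, then for some $n$ the elements of $V(n)$ killed by every non-bijective injection form a nonzero $\Sy_n$-submodule. Any simple submodule of it gives a copy of some $L^-_\lambda$.

Now let $V\neq0$ be torsion free. We may assume that it is finitely generated. It embeds in $\Sigma^aV$, which for large $a$ has a finite filtration with factors of the form $M(D^\lambda)$, by Theorem \ref{thm:known} and the exactness of $M$. Intersecting $V$ with the first term which it meets nontrivially gives a nonzero submodule of $V$ that embeds in some $M(D^\lambda)$. Its image meets $L^+_\lambda$ nontrivially by (1).
\end{proof}

\section{The lattices $J^-_\lambda$ and $J^+_\lambda$}

In this section we give a criterion for injectivity, construct lattices which satisfy it, and prove Theorem \ref{thm:lattices}.

Let $k$ be a commutative Noetherian ring. An $\FI$-module $V$ over $k$ is called \emph{derived saturated} if $\Ext^i(K,V)=0$ for all $i\geqslant0$ and all finitely generated torsion modules $K$. For finitely generated modules, the second statement of the following lemma is known from the theory of local cohomology \cite{LR}.

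\begin{lemma}\label{lem:saturated}
An $\FI$-module $V$ over $k$ is derived saturated in each of the following cases:
\begin{enumerate}
\item $\eta_V\colon V\to\Sigma V$ is a split monomorphism;
\item $V$ is the union of a chain $0=V^0\subseteq V^1\subseteq\cdots$ whose factors have the form $M(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): A finitely generated torsion module $K$ has a finite filtration whose factors are each concentrated in one degree. So we may assume $\eta_K=0$. Let $\xi\in\Ext^i(K,V)$. Since $\Sigma$ is exact and $\eta$ is natural, $(\eta_V)_*\xi=\eta_K^*(\Sigma\xi)=0$. The map $(\eta_V)_*$ is injective, so $\xi=0$.

(2): The components at subsets containing $*$ form a submodule of $\Sigma M(W)$ complementary to the image of $M(W)$. By (1) and the long exact sequence, each $V^j$ is derived saturated. By Theorem \ref{thm:known}(1), $K$ has a resolution by finitely generated projectives. Hence $\Ext^i(K,-)$ commutes with directed unions.
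\end{proof}

The next proof is a d\'evissage on degree; a similar argument in bounded degree appears in \cite[Section 2]{Ga}.

\begin{proposition}\label{prop:criterion}
Let $V$ be a derived saturated $\FI$-module over $k$ such that $V(n)$ is an injective $k\Sy_n$-module for every $n$. Then $V$ is injective.
\end{proposition}

\begin{proof}
By Baer's criterion, it is enough to show that $\Ext^i(X,V)=0$ for all $i\geqslant1$ and all finitely generated $X$. Suppose $X$ is generated in degrees $\leqslant d$. We use induction on $d$, the case $d=-1$ being $X=0$. For large $a$, consider the exact sequence
\[
0\to K\to X\to\Sigma^aX\to C\to0.
\]
Let $i\geqslant1$. Theorem \ref{thm:known}(2) and \eqref{eq:shapiro} give $\Ext^i(\Sigma^aX,V)=0$, and the induction hypothesis gives $\Ext^{i+1}(C,V)=0$. Hence $\Ext^i(X/K,V)=0$. Since $K$ is finitely generated and torsion, we also have $\Ext^i(K,V)=0$. Therefore $\Ext^i(X,V)=0$.
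\end{proof}

This criterion suggests how to enlarge $M(P_\lambda)$. The resulting procedure resembles Ringel's construction of tilting modules by successive extensions \cite{Ringel}.

\begin{definition}\label{def:J}
Let $\lambda$ be a $p$-regular partition of $\ell$. Define
\[
J^-_\lambda(T)=\Hom_{\Lambda\Sy_\ell}\bigl(\Lambda\FI(T,[\ell]),P_\lambda\bigr).
\]
Next put $W_\ell=P_\lambda$ and $J^{(\ell)}=M(P_\lambda)$. For $n>\ell$, let $B_n=J^{(n-1)}(n)$, let $B_n\to Q_n$ be its envelope, and put $W_n=Q_n/B_n$. Let $J^{(n)}$ be the pushout of
\[
M(Q_n)\longleftarrow M(B_n)\longrightarrow J^{(n-1)},
\]
where the right arrow is adjoint to the identity of $B_n$. There is an exact sequence of $\FI$-lattices
\begin{equation}\label{eq:step}
0\to J^{(n-1)}\to J^{(n)}\to M(W_n)\to0.
\end{equation}
We define $J^+_\lambda=\bigcup_nJ^{(n)}$.
\end{definition}

By Lemma \ref{lem:envelope}, $J^+_\lambda$ is well defined up to isomorphism. The step \eqref{eq:step} changes nothing in degrees less than $n$, and in degree $n$ it replaces $B_n$ by $Q_n$. Thus $J^+_\lambda(n)=Q_n$ for $n>\ell$, and $J^{(n-1)}$ is the submodule of $J^+_\lambda$ generated in degrees less than $n$. In particular, $W_n$, regarded as an $\FI$-module concentrated in degree $n$, is a quotient of $J^+_\lambda$.

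For example, if $p>0$, then $J^+_\emptyset(n)=\Lambda$ for $n<p$, and $J^+_\emptyset(p)$ is the permutation lattice $\Lambda^p$.

For an $\FI$-lattice $J$, let $J^\vee(T)=\Hom_\Lambda(J(T),\Lambda)$, a contravariant functor of $T$. For an $\FI$-module $V$, the tensor product $J^\vee\otimes_\FI V$ is the quotient of $\bigoplus_nJ^\vee(n)\otimes V(n)$ by the relations $f^*u\otimes v=u\otimes f\cdot v$.

\begin{proposition}\label{prop:flat}
Let $J=J^\varepsilon_\lambda$.
\begin{enumerate}
\item $\ov J$ is an indecomposable injective $\FI$-module over $\F$ containing $L^\varepsilon_\lambda$.
\item The functor $J^\vee\otimes_\FI-$ is exact on $\FI$-modules over $\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k$ be $\Lambda$ or $\F$, and let $C$ be an injective $k$-module. We first show that $C\otimes J$ is an injective $\FI$-module over $k$. By \eqref{eq:frobenius}, $C\otimes P$ is an injective $k\Sy_n$-module for every projective $\Sy_n$-lattice $P$.

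Suppose $\varepsilon=+$. The sequences \eqref{eq:step} split over $\Lambda$ in each degree, so $C\otimes J$ is filtered with factors $M(C\otimes W_n)$. Lemma \ref{lem:saturated} and Proposition \ref{prop:criterion} show that it is injective.

Suppose $\varepsilon=-$. By \eqref{eq:frobenius} and the projectivity of $P_\lambda$, we have
\[
C\otimes J(T)\cong\Hom_{\Lambda\Sy_\ell}(\Lambda\FI(T,[\ell]),C\otimes P_\lambda).
\]
Thus $C\otimes J$ is coinduced from $C\otimes P_\lambda$, that is,
\begin{equation}\label{eq:coinduced}
\Hom(V,C\otimes J)\cong\Hom_{k\Sy_\ell}(V(\ell),C\otimes P_\lambda).
\end{equation}
The right side is exact in $V$.

(1): Taking $k=C=\F$ shows that $\ov J$ is injective. The inclusion $D^\lambda\subseteq\ov{P_\lambda}$ yields $L^-_\lambda\subseteq\ov{J^-_\lambda}$ and $L^+_\lambda\subseteq M(\ov{P_\lambda})\subseteq\ov{J^+_\lambda}$. If $\varepsilon=-$, then $\End(\ov J)\cong\End(\ov{P_\lambda})$ by \eqref{eq:coinduced}, and this ring is local.

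If $\varepsilon=+$, suppose $\ov J=V\oplus V'$. Since $\ov{P_\lambda}$ is indecomposable, we may assume that $V'$ vanishes in degrees $\leqslant\ell$. Let $n>\ell$, and suppose that $V'$ vanishes in degrees less than $n$. Then $V$ contains $\ov{J^{(n-1)}}$. So $V(n)$ contains $\ov{B_n}$, which is essential in $\ov{Q_n}=\ov J(n)$. Hence $V'(n)=0$, and by induction $V'=0$.

(2): Take $k=\Lambda$, and let $C$ be an injective cogenerator of $\Lambda$-modules. For $\FI$-modules $V$ over $\Lambda$, the tensor-hom adjunction gives
\[
\Hom_\Lambda(J^\vee\otimes_\FI V,C)\cong\Hom(V,C\otimes J).
\]
The right side is exact in $V$, and $\Hom_\Lambda(-,C)$ reflects exactness. This proves the assertion over $\Lambda$. For $V$ over $\Z$, we have $J^\vee\otimes_\FI V=J^\vee\otimes_\FI(\Lambda\otimes V)$, and $\Lambda$ is flat over $\Z$.
\end{proof}

It remains to locate the generators of $J^+_\lambda$.

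\begin{proof}[Proof of Theorem \ref{thm:lattices}]
Statement (1) is contained in Proposition \ref{prop:flat}. Statement (2) follows from the construction, since for $p=0$ every envelope is an isomorphism. To prove (3), let $p>0$ and $J=J^+_\lambda$. Induced modules over $\Q$ are projective, so \eqref{eq:step} gives
\begin{equation}\label{eq:rational}
\Q\otimes J\cong\bigoplus_{n\geqslant\ell}M(\Q\otimes W_n).
\end{equation}

Suppose $S^\nu$ occurs in $\Q\otimes W_n$. For $N\geqslant n+\nu_1$, put $\nu[N]=(N-n,\nu_1,\nu_2,\dots)$. By Pieri's rule, $S^{\nu[N]}$ occurs once in $M(S^\nu)(N)$, and every other constituent has a longer first row. By the branching rule, these copies of $S^{\nu[N]}$ therefore form a submodule $V_\nu$ of $M(S^\nu)\subseteq\Q\otimes J$; compare \cite[Proposition 3.4.1]{CEF}.

Put $Y=J\cap V_\nu$. The values of $J/Y$ are lattices, so $\ov Y$ is a nonzero submodule of the indecomposable injective $\ov J$. It meets $L^+_\lambda$ nontrivially, and by Lemma \ref{lem:L}(1) it contains $L^+_\lambda(N)$ for all large $N$. Thus the nonzero module $L^+_\lambda(N)$ lies in the $p$-block of $S^{\nu[N]}$. The same argument applies to $S^\lambda$, which occurs in $\Q\otimes P_\lambda$ by Brauer reciprocity. Hence $S^{\nu[N]}$ and $S^{\lambda[N]}$ lie in the same block for all large $N$. By the Brauer--Robinson theorem \cite[6.1.21]{JK}, this means that $\nu[N]$ and $\lambda[N]$ have the same $p$-core.

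For a partition $\mu$ with at most $r$ parts, put
\[
\beta_r(\mu)=\sum_{i=1}^rz^{\mu_i+r-i}\in\Z[z]/(z^p-1).
\]
This records the number of beads on each runner of an abacus. So two such partitions have the same $p$-core exactly when their values of $\beta_r$ agree \cite[Section 2.7]{JK}. Choose $r$ at least the lengths of $\nu$ and $\lambda$. The equality $\beta_{r+1}(\nu[N])=\beta_{r+1}(\lambda[N])$ reads
\[
z^{N-n+r}+\beta_r(\nu)=z^{N-\ell+r}+\beta_r(\lambda).
\]
Summing over $p$ consecutive large values of $N$ gives $\beta_r(\nu)=\beta_r(\lambda)$. Hence $\nu$ and $\lambda$ have the same $p$-core. In particular, $W_n\neq0$ implies $n\equiv\ell\pmod p$.

For the converse, given a permutation $\tau$ of an $n$-element set, let $\chi(\tau)$ be the value of the character of $W_n$ on its cycle type. We take $\chi(\tau)=0$ if $n<\ell$. By \eqref{eq:rational}, the trace of $\sigma\in\Aut(T)$ on $J(T)$ is $\sum_A\chi(\sigma|_A)$, where $A$ runs over the $\sigma$-stable subsets of $T$. As $J(T)$ is projective, this trace is zero whenever $p$ divides the order of $\sigma$ \cite[Section 16.2]{Serre}.

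Fix $j\geqslant1$. For a finite set $A$, let $\sigma_A$ be the permutation of $[jp]\sqcup A$ which is a $jp$-cycle on $[jp]$ and the identity on $A$. Then
\[
\sum_{A'\subseteq A}\bigl(\chi(\id_{A'})+\chi(\sigma_{A'})\bigr)=0
\]
for every $A$. Induction on $|A|$ gives $\chi(\sigma_A)=-\chi(\id_A)$. For $|A|=\ell$ this equals $-\rank P_\lambda\neq0$. Therefore $W_{\ell+jp}\neq0$.
\end{proof}

\begin{remark}
The reduction of $J^+_\lambda$ can also be found inside a module defined without recursion. Let $O_\ell(T)$ be the space of $\F$-valued functions on pairs $(a,<)$, where $a\colon[\ell]\to T$ is injective and $<$ is a linear order on $T\setminus\im a$. For $T\subseteq T'$, a function is extended by restricting the order when $\im a\subseteq T$, and by zero otherwise. This is the $\F$-dual of the flat module $\Xi(\ell)$ of \cite{PW}.

For $n\geqslant\ell$, the value $O_\ell(n)$ is the regular representation. Evaluation at pairs in which $*$ is the largest element of the order splits $O_\ell\to\Sigma O_\ell$. So $O_\ell$ is injective by Lemma \ref{lem:saturated} and Proposition \ref{prop:criterion}. The functions independent of $<$ form a copy of $M(\F\Sy_\ell)$, which contains $L^+_\lambda$. Hence $\ov{J^+_\lambda}$ is a direct summand of $O_\ell$, and $\rank J^+_\lambda(n)\leqslant n!$.
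\end{remark}

\section{A classification of injective $\FI^m$-modules over any ring}

We now return to an arbitrary ring $R$. We show that the modules $E\otimes J_x$ are injective, that those with different labels have no nonzero submodule in common, and that every nonzero injective contains one of them. Given a label $x$, we write $J_i=J^{\varepsilon_i}_{\lambda^i}$ and $L_i=L^{\varepsilon_i}_{\lambda^i}\subseteq\ov{J_i}$.

\begin{lemma}\label{lem:injective}
If $E$ is an injective $R$-module of type $p(x)$, then $E\otimes J_x$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:type}, $E$ is a $\Lambda$-module. So $E\otimes J_x\cong\Hom_\Z(J_x^\vee,E)$, where $J_x^\vee=J_1^\vee\boxtimes\dots\boxtimes J_m^\vee$. For an $\FI^m$-module $V$ over $R$, this gives
\[
\Hom(V,E\otimes J_x)\cong\Hom_R(J_x^\vee\otimes_{\FI^m}V,E).
\]
The $R$-module $J_x^\vee\otimes_{\FI^m}V$ is obtained by applying $J_i^\vee\otimes_\FI-$ in the $i$-th variable, for each $i$ in turn. Exactness of each step can be tested on abelian groups with the other variables fixed, so it follows from Proposition \ref{prop:flat}(2). Finally, $\Hom_R(-,E)$ is exact.
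\end{proof}

\begin{lemma}\label{lem:essential}
Let $x$ be a label and $p=p(x)$. Let $X$ be an $(\F_p\otimes R)$-module, and let $E$ be its injective hull over $R$. If $U_i\subseteq L_i$ are nonzero submodules, then $X\otimes(U_1\boxtimes\dots\boxtimes U_m)$ is an essential submodule of $E\otimes J_x$.
\end{lemma}

\begin{proof}
On each object, the inclusion of $X\otimes\ov{J_x}=X\otimes J_x$ in $E\otimes J_x$ has the form $X^r\subseteq E^r$. So it is essential.

Now replace the factors $\ov{J_i}$ by $U_i$ one at a time. At the $i$-th step, fix all variables except the $i$-th. The inclusion then has the form $Y\otimes U_i\subseteq Y\otimes\ov{J_i}$ for an $\F$-vector space $Y$. By Proposition \ref{prop:flat}(1), this is a direct sum of essential extensions of $\FI$-modules over $\F$, so it is essential. It remains essential over $\Z$; when $p=0$ one clears denominators. A nonzero $\FI^m$-submodule is nonzero for some value of the fixed variables. Hence each step is an essential extension of $\FI^m$-modules over $R$.
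\end{proof}

\begin{lemma}\label{lem:orthogonal}
Let $E$ and $E'$ be injective $R$-modules of types $p(x)$ and $p(y)$.
\begin{enumerate}
\item If a nonzero module $N$ embeds in both $E\otimes J_x$ and $E'\otimes J_y$, then $x=y$.
\item If $x=y$ and $E\otimes J_x\cong E'\otimes J_x$, then $E\cong E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Put $p=p(x)$, and suppose first that $p(y)\neq p$. By symmetry we may assume $p>0$. The first embedding shows that $N[p]\neq0$, whereas $p$ acts invertibly on $E'\otimes J_y$. This is a contradiction, so $p(y)=p$.

Let $L_1',\dots,L_m'$ be the modules attached to $y$. By Lemma \ref{lem:essential}, after shrinking $N$ we may assume that it embeds in both $E[p]\otimes(L_1\boxtimes\dots\boxtimes L_m)$ and $E'[p]\otimes(L_1'\boxtimes\dots\boxtimes L_m')$. If $p=0$, we replace $N$ by $\Q\otimes N$, which embeds in both as well.

Fix $i$, and fix the other variables so that the restriction of $N$ is nonzero. This restriction is an $\FI$-module over $\F$ which embeds in a sum of copies of $L_i$ and in a sum of copies of $L_i'$. Two applications of Lemma \ref{lem:projection} show that $L_i$ and $L_i'$ have isomorphic nonzero submodules. By Lemma \ref{lem:L}(2), the $i$-th entries of $x$ and $y$ agree.

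(2): Put $\ell_i=|\lambda^i|$, $G=\prod_i\Sy_{\ell_i}$, $D=\bigotimes_iD^{\lambda^i}$ and $P=\bigotimes_iP_{\lambda^i}$. The value of $E\otimes J_x$ on $([\ell_1],\dots,[\ell_m])$ is the $RG$-module $E\otimes P$. As $R$-modules,
\[
\Hom_{\Z G}(D,E\otimes P)\cong E[p]\otimes\Hom_{\F G}(D,\ov P)\cong E[p],
\]
since each $\Hom(D^{\lambda^i},\ov{P_{\lambda^i}})$ is one dimensional. So $E\otimes J_x$ determines $E[p]$, and $E$ is the injective hull of $E[p]$.
\end{proof}

The next two results allow us to separate the variables inside an arbitrary module.

\begin{lemma}\label{lem:evaluation}
Let $U$ be a nonzero submodule of $L^\varepsilon_\lambda$, and let $V$ be an $\FI$-module over $\F$. If $\varepsilon=+$, assume that $V$ is torsion free. Then the evaluation map $\Hom(U,V)\otimes U\to V$ is injective.
\end{lemma}

\begin{proof}
A homomorphism $U\to V$ with nonzero kernel is zero. For $\varepsilon=-$ this holds because $U$ is simple. For $\varepsilon=+$ it holds because the image is torsion, by Lemma \ref{lem:L}(1).

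Suppose the lemma fails. Choose linearly independent $\varphi_1,\dots,\varphi_r\in\Hom(U,V)$, with $r$ minimal, such that the map $U^r\to V$ which they define has a nonzero kernel $K$. Let $\pi_j\colon K\to U$ be the projections. By minimality, $\pi_1$ is injective. By Lemma \ref{lem:L}(2), each $\pi_j\pi_1^{-1}\colon\pi_1(K)\to U$ is multiplication by a scalar $t_j$, and $t_1=1$. Then $\sum_jt_j\varphi_j$ vanishes on $\pi_1(K)\neq0$, so it is zero. This contradicts linear independence.
\end{proof}

\begin{proposition}\label{prop:box}
Let $V$ be a nonzero $\FI^m$-module over an $\F_p$-algebra $R'$. There are a label $x$ with $p(x)=p$, nonzero submodules $U_i\subseteq L_i$, and a nonzero $R'$-module $X$ such that $X\otimes(U_1\boxtimes\dots\boxtimes U_m)$ embeds in $V$.
\end{proposition}

\begin{proof}
We use induction on $m$, starting from $m=0$, where we take $X=V$. Consider the $\FI$-modules $V(\mathbf T,-)$ over $\F$, as $\mathbf T$ runs over the objects of $\FI^{m-1}$. If one of them has a nonzero torsion element, let $U_m$ be a module $L^-_\lambda$ contained in it. Otherwise they are all torsion free, and we let $U_m$ be a nonzero submodule of some $L^+_\lambda$ which embeds in one of them. These choices are possible by Lemma \ref{lem:L}(3).

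In both cases
\[
V'(\mathbf T)=\Hom\bigl(U_m,V(\mathbf T,-)\bigr)
\]
defines a nonzero $\FI^{m-1}$-module over $R'$. Evaluation is a homomorphism $V'\boxtimes U_m\to V$ of $\FI^m$-modules over $R'$, and it is injective by Lemma \ref{lem:evaluation}. Now apply the induction hypothesis to $V'$, and use that $-\boxtimes U_m$ is exact on modules over $\F$.
\end{proof}

\begin{corollary}\label{cor:contains}
Every nonzero injective $\FI^m$-module $I$ over $R$ contains a module $E\otimes J_x$, where $E$ is a nonzero injective $R$-module of type $p(x)$.
\end{corollary}

\begin{proof}
If $I[p]\neq0$ for some prime $p$, choose such a prime. Otherwise put $p=0$, and note that $I$ is a module over $\Q\otimes R$ by Lemma \ref{lem:type}(1). In either case $I[p]$ is a nonzero $\FI^m$-module over $\F_p\otimes R$. Proposition \ref{prop:box} gives an embedding $X\otimes(U_1\boxtimes\dots\boxtimes U_m)\to I$. The injective hull $E$ of $X$ over $R$ has type $p$. The embedding extends to $E\otimes J_x$, and the extension is injective by Lemma \ref{lem:essential}.
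\end{proof}

These results combine to give the classification.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (1) is Lemma \ref{lem:injective}.

(2), existence: Let $I$ be injective. By Zorn's lemma, choose a maximal family of nonzero submodules $I_\alpha\cong E_\alpha\otimes J_{x_\alpha}$, of the form in (1), whose sum is direct. An injective hull of $\bigoplus I_\alpha$ inside $I$ has an injective complement. By maximality and Corollary \ref{cor:contains}, this complement is zero. So $\bigoplus I_\alpha$ is essential in $I$.

Let $E_x$ be the injective hull of $\bigoplus_{x_\alpha=x}E_\alpha$. It has type $p(x)$ by Lemma \ref{lem:type}(3). The inclusion $\bigoplus I_\alpha\subseteq\bigoplus_xE_x\otimes J_x$ is essential on every object. Hence these two modules have the same injective hull, namely $I$.

(2), uniqueness: Suppose that $I$ has essential submodules $\bigoplus_xI_x$ and $\bigoplus_xI_x'$, with $I_x\cong E_x\otimes J_x$ and $I_x'\cong E_x'\otimes J_x$. Fix $x$, and let $C\subseteq I$ be an injective hull of $\bigoplus_{y\neq x}I_y'$. The submodule $I_x'\oplus C$ is injective and essential, so it equals $I$. We show that also $I=I_x\oplus C$.

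If $I_x\cap C\neq0$, then $I_x$ meets $\bigoplus_{y\neq x}I_y'$ nontrivially. This contradicts Lemmas \ref{lem:projection} and \ref{lem:orthogonal}(1), so $I_x\cap C=0$. For $y\neq x$, a submodule of $I_y$ which meets $C$ trivially embeds in $I/C\cong I_x'$, and so is zero by Lemma \ref{lem:orthogonal}(1). Thus $I_y\cap C$ is essential in $I_y$. It follows that the injective module $I_x\oplus C$ contains the essential submodule $I_x\oplus\bigoplus_{y\neq x}(I_y\cap C)$ of $I$, and hence equals $I$. Therefore $I_x\cong I/C\cong I_x'$, and Lemma \ref{lem:orthogonal}(2) gives $E_x\cong E_x'$.

(3): By (2), isomorphism classes of injective $\FI^m$-modules correspond bijectively to families $(E_x)$ of isomorphism classes. This bijection respects finite direct sums. Since a direct summand of an injective of type $p$ has type $p$, a family is indecomposable exactly when it has a single nonzero member and that member is indecomposable. The corresponding module is then $E_x\otimes J_x$, by (1).

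(4): If $R$ is left Noetherian, then direct sums of injective $\FI^m$-modules are injective, by Theorem \ref{thm:known}(1) and Baer's criterion.

For the converse we use the argument of the Bass--Papp theorem. Suppose that $\mathfrak a_1\subsetneq\mathfrak a_2\subsetneq\cdots$ are left ideals with union $\mathfrak a$. For each $n$, choose a nonzero map $\mathfrak a/\mathfrak a_n\to E_n$, where $E_n$ is the injective hull of a simple module. Together these define a map $\mathfrak a\to\bigoplus E_n$ whose image lies in no finite subsum. It cannot extend to $R$, so $\bigoplus E_n$ is not injective.

Let $p_n$ be the type of $E_n$, and consider the distinct labels
\[
x_n=\bigl(p_n;(-,(n)),(-,\emptyset),\dots,(-,\emptyset)\bigr).
\]
The value of $J_{x_n}$ on $(\emptyset,\dots,\emptyset)$ is the lattice of $\Sy_n$-invariants in $P_{(n)}$. It has rank one, because $D^{(n)}$ is the trivial module. So the value of $\bigoplus E_n\otimes J_{x_n}$ on this object is $\bigoplus E_n$. Evaluation has an exact left adjoint and therefore preserves injectives. Hence $\bigoplus E_n\otimes J_{x_n}$ is not injective.
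\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1): The only indecomposable injective $k$-module is $k$, and its type is the characteristic of $k$. The module $k\otimes J_x$ is the external tensor product over $k$ of the modules $k\otimes J_i$. Now apply Theorem \ref{thm:main}(3) to both $\FI^m$ and $\FI$.

(2): If $p(x)=0$ or all signs are negative, then each $J_i$ is finitely generated over $\Lambda$ by Theorem \ref{thm:lattices}(2). Hence so is $J_x$, and $E\otimes J_x$ is finitely generated over $R$ whenever $E$ is.

Conversely, suppose that $E\otimes J_x$ is finitely generated. Its values are finitely generated $R$-modules, and one of them is $E^r$ with $r>0$. So $E$ is finitely generated. Assume that $p=p(x)>0$ and $\varepsilon_i=+$ for some $i$. By Theorem \ref{thm:lattices}(3), for each $n=|\lambda^i|+jp$ the module $J_i$ has as a quotient the nonzero lattice $W_n$, concentrated in degree $n$. Thus $E\otimes J_x$ has a nonzero quotient supported on objects whose $i$-th set has $n$ elements. Since $n$ is unbounded, this contradicts finite generation.
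\end{proof}

Over a field of characteristic $0$, Zeng \cite[Section 4]{Z2} also proves that the category of finitely generated $\FI^m$-modules has enough injectives. We can say exactly when this happens over a Noetherian ring.

\begin{corollary}
Let $R$ be left Noetherian. Every finitely generated $\FI^m$-module over $R$ embeds in a finitely generated injective one if and only if $R$ is a $\Q$-algebra and every finitely generated $R$-module embeds in a finitely generated injective $R$-module.
\end{corollary}

\begin{proof}
Injective $R$-modules are direct sums of indecomposables, so by Theorem \ref{thm:main} the same is true of injective $\FI^m$-modules.

Suppose the two conditions on $R$ hold. The injective hull of a finitely generated $\FI^m$-module is a finite sum of indecomposables $E\otimes J_x$. Each $E$ has type $0$, and it is finitely generated because it is the hull of a cyclic module. So Corollary \ref{cor:main}(2) applies.

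Conversely, let $X$ be a finitely generated $R$-module. Embed the constant $\FI^m$-module with value $X$ in a finitely generated injective, and evaluate on an object all of whose sets are large. By Corollary \ref{cor:main}(2), this embeds $X$ in a finitely generated injective $R$-module of type $0$. Taking $X=R/qR$ shows that every prime $q$ is invertible in $R$.
\end{proof}

\begin{remark}
Over a general ring, the coefficient module $E$ in Theorem \ref{thm:main} has to be kept as a separate factor: the literal analogue of Corollary \ref{cor:main}(1) is false over $\Z$. Indeed, the Pr\"ufer group $\Z/p^\infty$, placed on the object $(\emptyset,\emptyset)$, is an indecomposable injective $\FI^2$-module. It is not an external tensor product of two injective $\FI$-modules, because their values are divisible and a tensor product of two divisible groups is torsion free.
\end{remark}

\end{document}
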